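\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Exceptional characters and linear recurrences]{Exceptional characters, linear recurrences and the theorems of Bui, Pratt and Zaharescu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\psi$ be a primitive quadratic character of conductor $D$. Bui, Pratt and Zaharescu proved that, up to an error controlled by $L(1,\psi)$, at least half of the values $L(1/2,\chi)$ to a prime modulus of size $D^{O(1)}$ are nonzero. We give a short self-contained proof of their theorem by way of a new proof of the recently discovered bound $L(1,\psi)\gg1/\log D$, which shows that the error is never small. We apply the pigeonhole principle and a congruence to a linear recurrence sequence, and need neither a determinant nor a zero estimate in several variables.
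\end{abstract}

\maketitle

\section{Introduction}

No Dirichlet $L$-function is expected to vanish at the central point. For the primitive characters modulo a large prime $q$, Iwaniec and Sarnak [\textbf{\ref{IS}}] obtained the nonvanishing proportion $1/3-o(1)$, and Khan, Mili\'cevi\'c and Ngo [\textbf{\ref{KMN}}] raised this to $5/13-o(1)$. The Generalized Riemann Hypothesis gives $1/2-o(1)$ [\textbf{\ref{Murty}}].

Bui, Pratt and Zaharescu [\textbf{\ref{BPZ}}] reached one half in the presence of an exceptional character, that is, a real character $\psi$ for which $L(1,\psi)$ is very small. Their results are unconditional inequalities with the error term
\[
E=L(1,\psi)^{1/2}(\log q)^{25/2+\eps}+L(1,\psi)(\log q)^{25+\eps}+(\log q)^{-1/2+\eps}.
\]
We shall prove both of them. A star restricts a sum to primitive characters.

\begin{theorem}\label{mthm1}
Fix $C>300$ and $\eps>0$. Suppose that $\psi$ is the even real primitive character attached to a positive squarefree fundamental discriminant $D$, and that $q$ is a prime with $D^{300}\leq q\leq D^C$. Then
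\[
\frac{1}{\phi(q)}\sideset{}{^*}\sum_{\substack{\chi\,(\mathrm{mod}\ q)\\ L(1/2,\chi)\neq0}}1\geq\frac12+O_{\eps,C}(E).
\]
\end{theorem}

\begin{theorem}\label{mthm2}
Under the same hypotheses,
\[
\frac{1}{\phi(q)}\sideset{}{^*}\sum_{\substack{\chi\,(\mathrm{mod}\ q)\\ L(1/2,\chi)=L'(1/2,\chi)=0}}1\ll_{\eps,C}E.
\]
\end{theorem}

The original proof evaluates mollified moments with the delta method, Voronoi summation and the Weil bound. Building on it, \v{C}ech and Matom\"aki [\textbf{\ref{CM}}] replaced $1/2$ by $1$, with a different error term.

In October 2026 OpenAI [\textbf{\ref{OAI}}] showed that Landau--Siegel zeros do not exist. It follows that
\begin{equation}\label{lower}
L(1,\psi)\gg\frac1{\log D}.
\end{equation}
Hence $E\gg1$, and this implies both theorems. It also means that, however they are proved, they place no constraint on the central values. The shortest route to them now passes through \eqref{lower}, where all of the difficulty lies. Our contribution is a simpler proof of that bound.

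The argument of [\textbf{\ref{OAI}}] uses an interpolation determinant over a biquadratic field. Kerr [\textbf{\ref{Kerr}}] replaced the determinant by a counting argument and a zero estimate of Masser. Work of Barreto, Green, van Dijk and Pollack led to a proof inside the quadratic field; for this we rely on the accounts of Granville [\textbf{\ref{Gr}}; Section 4] and Guo [\textbf{\ref{Guo}}]. That proof is the simplest we know. It evaluates polynomials in two variables, with their derivatives, at pairs of conjugate quadratic integers, and has three steps:
\begin{enumerate}
\item a zero estimate, proved modulo an auxiliary inert prime, shows that the evaluation map is injective;
\item for each inert prime $p$, a triangular change of basis makes the images of the basis vectors divisible by powers of $p$;
\item the exponents are summed over the basis and compared with the size of a maximal minor, or with a count of residue classes.
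\end{enumerate}

We work instead with a single number, the first nonzero term of a double sequence. Its minimality makes it divisible by all the required prime powers at once, so there is no basis to change and no minor or sum over a basis to estimate. The zero estimate and the auxiliary prime also disappear. We only need to know that a nonzero linear recurrence sequence of order $r$ cannot begin with $r$ zeros. The price is a smaller constant in \eqref{lower} than that of [\textbf{\ref{Gr}}; Corollary 3], which does not affect the theorems.

We close with the sources of the ideas that we keep. Playing powers of the Frobenius congruence at inert primes against an archimedean bound is the idea of [\textbf{\ref{OAI}}]. Our polynomial coefficients correspond to the derivatives above, and Lemma \ref{congruence} is a dual form of the divisibility in step (2), which [\textbf{\ref{Guo}}] credits to Green [\textbf{\ref{Green}}]. Constructing an auxiliary function by the pigeonhole principle and examining its first nonzero coefficient is the method of Thue and Siegel, familiar from transcendence theory. Methods from that subject were applied to the splitting of primes by Chudnovsky and Chudnovsky [\textbf{\ref{CC}}]. The passage from split primes to $L(1,\psi)$ is classical, and is also used in [\textbf{\ref{Gr}}].

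\section{Setup}

From now on $\psi$ is any real primitive character of conductor $D\geq3$, and all implied constants are absolute. Put $d=\psi(-1)D$. Then $d$ is not a square, and $\psi(p)=(\frac dp)$ for odd primes $p$. We use Dirichlet's theorem that $L(1,\psi)>0$, and the estimates of Chebyshev and Mertens,
\begin{equation}\label{mertens}
\sum_{p\leq x}\log p\ll x,\qquad\sum_{p\leq x}\frac{\log p}{p}=\log x+O(1)\qquad(x\geq1).
\end{equation}

Let $R=\Z[\sqrt d]$. For $\theta=a+b\sqrt d\in R$ write
\[
\theta'=a-b\sqrt d\qquad\text{and}\qquad\|\theta\|=|a|+|b|\sqrt D,
\]
so that $\|\theta+\eta\|\leq\|\theta\|+\|\eta\|$ and $\|\theta\eta\|\leq\|\theta\|\|\eta\|$. The set
\[
\Theta=\{a+b\sqrt d:\ a,b\in\Z,\ 1\leq a,b\leq D^3\}
\]
has $D^6$ elements, all nonzero and satisfying $\|\theta\|=\|\theta'\|\leq2D^{7/2}$. We denote by $\mathcal F$ the $R$-module of double sequences
\begin{equation}\label{defF}
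F(m,n)=\sum_{\theta\in\Theta}Q_\theta(m)\,\theta^m(\theta')^n\qquad(m,n\geq0)
\end{equation}
with polynomials $Q_\theta\in R[X]$.

\section{Three lemmas}

The first lemma is the only place where we exploit the condition $\psi(p)=-1$.

\begin{lemma}[Congruence]\label{congruence}
Let $F\in\mathcal F$, and let $p$ be an odd prime with $\psi(p)=-1$. For integers $k,n\geq0$ and $m\geq kp$ we have
\[
\sum_{i=0}^k(-1)^i\binom ki F(m-ip,n+i)\in p^kR.
\]
\end{lemma}

\begin{proof}
For $\theta=a+b\sqrt d$, Euler's criterion gives
\[
\theta^p\equiv a^p+b^pd^{(p-1)/2}\sqrt d\equiv\theta'\pmod{pR}.
\]
Define $(\nabla F)(m,n)=F(m+p,n)-F(m,n+1)$. In \eqref{defF} this operator replaces $Q_\theta(X)$ by
\[
\theta^pQ_\theta(X+p)-\theta'Q_\theta(X)\in pR[X].
\]
Thus $\nabla\mathcal F\subseteq p\mathcal F$, and so $\nabla^k\mathcal F\subseteq p^k\mathcal F$. The sum in the lemma is $(\nabla^kF)(m-kp,n)$.
\end{proof}

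The other two lemmas are textbook facts, which we prove for completeness.

\begin{lemma}\label{recurrence}
If the polynomials $Q_\theta$ in \eqref{defF} have degree less than $\ell$ and are not all zero, then $F(m,0)\neq0$ for some $1\leq m\leq\ell|\Theta|$.
\end{lemma}

\begin{proof}
Let $S$ be the shift $m\mapsto m+1$. Applied to $Q(m)\theta^m$, the operator $S-\eta$ preserves the degree of $Q$ if $\eta\neq\theta$. If $\eta=\theta$ it lowers the degree by exactly one, sending constants to zero. So if $Q_\theta\neq0$, the operator $(S-\theta)^{\deg Q_\theta}\prod_{\eta\in\Theta\setminus\{\theta\}}(S-\eta)^\ell$ takes $F(m,0)$ to a nonzero multiple of $\theta^m$. Its degree in $S$ is less than $\ell|\Theta|$, and we evaluate at $m=1$.
\end{proof}

\begin{lemma}\label{hyperbola}
For $x\geq y\geq1$ we have
\[
\sum_{y<n\leq x}\frac{(1\star\psi)(n)}{n}=L(1,\psi)\log\frac xy+O\big(\sqrt{D/y}\big).
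\]
\end{lemma}

\begin{proof}
For $t\geq1$ compare
\[
\sum_{n\leq t}(1\star\psi)(n)=\sum_{a\geq1}\psi(a)\Big\lfloor\frac ta\Big\rfloor\qquad\text{and}\qquad tL(1,\psi)=\sum_{a\geq1}\psi(a)\frac ta.
\]
The terms with $a\leq\sqrt{Dt}$ differ by at most $\sqrt{Dt}$ in total. Both tails are $O(\sqrt{Dt})$ by Abel summation, since the weights decrease to zero and the partial sums of $\psi$ are bounded by $D$. The two expressions therefore differ by $O(\sqrt{Dt})$, and partial summation gives the lemma.
\end{proof}

\section{The main proposition and the deduction of the theorems}

\begin{proposition}\label{mainprop}
For all sufficiently large $D$ we have
\[
\sum_{\substack{D^2<p\leq D^{11}\\ \psi(p)=1}}\frac{\log p}{p}\geq\frac12\log D+O(1).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{mthm1} and Theorem \ref{mthm2}]
The function $1\star\psi$ is nonnegative, and equals $2$ at primes with $\psi(p)=1$. For large $D$, Proposition \ref{mainprop} and Lemma \ref{hyperbola} therefore give
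\[
\log D+O(1)\leq11\log D\sum_{D^2<n\leq D^{11}}\frac{(1\star\psi)(n)}{n}=99L(1,\psi)(\log D)^2+O(1).
\]
Hence $L(1,\psi)\log D\geq1/100$ for all but finitely many $\psi$. As $L(1,\psi)>0$ for the rest, there is an absolute constant $c>0$ such that $L(1,\psi)\log D\geq c$ for every $\psi$. This is \eqref{lower}.

Since $q\geq D\geq3$, we obtain $E\geq L(1,\psi)(\log q)^{25+\eps}\geq c$. The left side in Theorem \ref{mthm1} is nonnegative, so it is at least $1/2-E/c$. The left side in Theorem \ref{mthm2} is at most $1$, so it is at most $E/c$.
\end{proof}

\section{Proof of Proposition \ref{mainprop}}

\subsection{Preparations}

We consider the values of $F$ on the region
\[
\Omega=\big\{(m,n)\in\Z^2:\ m\geq1,\ n\geq0,\ m\exp(n/D^4)\leq D^{11}\big\},
\]
in which $m\leq D^{11}$ and $n\leq11D^4\log D$. Take the $Q_\theta$ in \eqref{defF} to have degree less than $D^5$, with coefficients in $\Z$ of absolute value at most $2^{D^6}$. There are $D^{11}$ coefficients in all, and for $(m,n)\in\Omega$ we have
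\begin{equation}\label{size}
\|F(m,n)\|\leq D^{11}\,2^{D^6}m^{D^5}\big(2D^{7/2}\big)^{m+n}\leq D^{7m/2}\exp\big(O(m+D^6)\big).
\end{equation}

The region $\Omega$ contains $O(D^{10}\log D)$ points with $m\leq D^6$. At each of them \eqref{size} allows at most $\exp(O(D^6\log D))$ values of $F(m,n)$. So there are at most
\[
\exp\big(O(D^{16}(\log D)^2)\big)
\]
possibilities for the list of these values. On the other hand, there are more than $2^{D^{17}}$ ways to choose the coefficients in $[0,2^{D^6}]$. For large $D$ two choices give the same list. Subtracting them, we obtain polynomials $Q_\theta$, not all zero, for which \eqref{size} holds and
\begin{equation}\label{vanish}
F(m,n)=0\qquad\text{for all }(m,n)\in\Omega\text{ with }m\leq D^6.
\end{equation}

\subsection{The first nonzero term}

The points $(1,0),\dots,(D^{11},0)$ lie in $\Omega$, so by Lemma \ref{recurrence} the sequence $F$ does not vanish on all of $\Omega$. Fix $(m,n)\in\Omega$ with $F(m,n)\neq0$ and with $m$ as small as possible. By \eqref{vanish},
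\[
D^6<m\leq D^{11}.
\]

Let $I=(m/D^4,m]$. This interval is contained in $(D^2,D^{11}]$, so no prime in it divides $2D$. Let $p\in I$ be a prime with $\psi(p)=-1$, and let $k_p$ be the largest integer with $k_pp<m$. For $1\leq i\leq k_p$ we have
\[
1\leq m-ip\leq m(1-i/D^4)\leq m\exp(-i/D^4).
\]
Thus $(m-ip,n+i)\in\Omega$, and $F(m-ip,n+i)=0$ by the minimality of $m$. Only the term $i=0$ survives in Lemma \ref{congruence}, and we conclude that
\begin{equation}\label{divides}
F(m,n)\in p^{k_p}R.
\end{equation}

\subsection{Conclusion}

Write $F(m,n)=u+v\sqrt d$. The integers $u$ and $v$ are not both zero, and by \eqref{divides} each is divisible by the product of the $p^{k_p}$. This product is therefore at most $\|F(m,n)\|$. Since $k_p\geq m/p-1$ and $m>D^6$, the bound \eqref{size} gives
\[
\sum_{\substack{p\in I\\ \psi(p)=-1}}\Big(\frac mp-1\Big)\log p\leq\frac72m\log D+O(m).
\]
Dividing by $m$ and using \eqref{mertens}, we find that
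\[
\sum_{\substack{p\in I\\ \psi(p)=-1}}\frac{\log p}{p}\leq\frac72\log D+O(1),\qquad\text{whereas}\qquad\sum_{p\in I}\frac{\log p}{p}=4\log D+O(1).
\]
Every other prime in $I$ has $\psi(p)=1$, and Proposition \ref{mainprop} follows on subtracting. \qed

\end{document}
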